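\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Div}{Div}

\title[Far field patterns]{Far field patterns and asymptotic completeness for electromagnetic potentials without angular regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the integrated Sommerfeld condition alone forces a solution of the electromagnetic Helmholtz equation to have a cross-section in $L\log L$ and a far field pattern, with a phase independent of the solution. For long range potentials with critical singularities and no angular regularity, we deduce a unitary generalized Fourier transform, a unitary scattering matrix and asymptotic completeness. A Riesz product shows that the radiation condition is sharp.
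\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\Omega\subset\R^d$ be open. We study the operator
\[
H_A=\nabla_A^2+V,\qquad \nabla_A=\nabla+iA,
\]
with Dirichlet conditions, and the Helmholtz equation
\begin{equation}\label{helm}
H_Au+\lambda u=f,\qquad \lambda=k^2,\quad k>0.
\end{equation}
The potentials $A\in L^2_{loc}(\Omega)$ and $V\in L^1_{loc}(\Omega)$ are real, and negative $V$ is repulsive. We always assume that, for some $\nu<1$,
\begin{equation}\label{form}
\int V_+|u|^2\le\nu\int|\nabla_Au|^2+C\int|u|^2,\qquad u\in C_c^\infty(\Omega),
\end{equation}
and we define $H_A$ by closing its quadratic form on $C_c^\infty(\Omega)$. The form domain is denoted by $\Q$, and $u\in\Q_{loc}$ means that $\phi u\in\Q$ for all $\phi\in C_c^\infty(\R^d)$. Functions are extended by zero outside $\Omega$. We write $r=|x|$, $\omega=x/r\in\Sp=S^{d-1}$, $L^2_s=\langle x\rangle^{-s}L^2$ and $R(z)=(H_A+z)^{-1}$. A weak solution $u\in\Q_{loc}$ of \eqref{helm}, with $f\in L^2_1$, is called \emph{outgoing} if
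\begin{equation}\label{som}
\int|\nabla_A(e^{-ikr}u)|^2+\int\frac{|u|^2}{\langle x\rangle^2}<\infty .
\end{equation}

Barcel\'o, Vega and Zubeldia \cite{BVZ} constructed outgoing solutions under scaling critical assumptions that impose no regularity in $\omega$. They proved that $r^{d-1}|u(r\omega)|^2$ converges weakly to a measure, the cross-section, and raised the question of whether this measure is a function. They showed that it is when $V$ and the tangential magnetic field are $O(r^{-3-\alpha})$, $\alpha>0$. Our first theorem answers the question with no further assumption on $\Omega$, $A$ or $V$. It also produces the far field pattern.

\begin{thm}\label{T1}
For every outgoing solution $u$, the limit $\G_u=\lim_{r\to\infty}r^{d-1}|u(r\,\cdot)|^2$ exists in the norm of $L^1(\Sp)$, and
\[
k\int_\Sp\G_u=\Im\int f\bar u,\qquad \int_\Sp\G_u\log(1+\G_u)<\infty .
\]
Moreover there is a real measurable function $S_\lambda$ on $\R^d$, independent of $u$ and $f$, such that the following limit exists in the norm of $L^2(\Sp)$:
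\begin{equation}\label{far}
u_\infty(\omega)=\lim_{r\to\infty}r^{\frac{d-1}2}e^{-iS_\lambda(r\omega)}u(r\omega).
\end{equation}
\end{thm}

To obtain a scattering theory we need assumptions at infinity. Let $B$ be the magnetic field, $B_{ij}=\partial_jA_i-\partial_iA_j$, and let $B_\tau=\omega B$ be its tangential part.
\begin{itemize}
\item[\bf(H0)] If $x\in\Omega$, $|x|>1$ and $s>1$, then $sx\in\Omega$. On $\Omega\cap\{r>1\}$ we have $x\cdot A=0$ and $B_\tau\in L^2_{loc}$, and $\partial_r(rV)$ is a measure whose negative part is a function.
\end{itemize}
In this gauge $rB_\tau=-\partial_r(rA)$. For $\Omega=\R^d$ the choice of gauge is no restriction: one subtracts from $A$ the gradient of a radial primitive of $\omega\cdot A$. For $u\in C_c^\infty(\Omega\cap\{r>1\})$ we require
\begin{gather}
\int V|u|^2\le\nu\int|\nabla_Au|^2+C\int\frac{|u|^2}r,\tag{\bf H1}\\
\begin{aligned}
\int(\partial_r(rV))_-|u|^2&\le A_V\int|\nabla_Au|^2+\int\gamma(r)|u|^2,\\
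\int r^2|B_\tau|^2|u|^2&\le A_B^2\int|\nabla_Au|^2+\int\gamma(r)|u|^2 .
\end{aligned}\tag{\bf H2}
\end{gather}
Here $\nu<1$, $A_V+2A_B<1$, and $\gamma$ is bounded, nonincreasing and integrable on $(0,\infty)$. The assumptions of \cite{BVZ} are these inequalities on all of $\R^d$, with $C=0$ and $\gamma=0$. We denote by $\Sigma\subset\Sp$ the open set of directions $\omega$ such that $r\omega\in\Omega$ for large $r$. Thus $\Sigma=\Sp$ if $\Omega=\R^d$.

\begin{exa}\label{ex1}
Let $V=m(\omega)/r$, where $m\in L^1(\Sp)$ is bounded above, and let $A=a(\omega)/r$, where $a\in L^2(\Sp)$ is a tangent field. Then (H2) holds with $A_V=A_B=\gamma=0$. We may also let $m$ depend on $r$ in any nondecreasing way.
\end{exa}

\begin{exa}
Singularities in a bounded region are restricted only by \eqref{form}. At infinity one may add a field of any size with $|B_\tau|\le Cr^{-3/2}(\log r)^{-\alpha}$, $\alpha>1/2$. The complement of $\Omega$ can be any closed set that is star-shaped about the origin. Taking it to be a line in $\R^3$ covers the Aharonov--Bohm potential.
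\end{exa}

Let $\mathcal E$ be the set of positive eigenvalues of $-H_A$, and let $\mathcal H_c$ be the spectral subspace of $-H_A$ for $(0,\infty)\setminus\mathcal E$. By (H1) the negative spectrum is discrete, so $\mathcal H_c$ is the whole continuous subspace.

\begin{thm}\label{T2}
Assume {\bf(H0)}--{\bf(H2)}.
\begin{itemize}
\item[(i)] The set $\mathcal E$ has no accumulation point in $(0,\infty)$. For positive $\lambda\notin\mathcal E$ and $f\in L^2_1$, the limit $u=R(\lambda+i0)f$ exists in $L^2_{-1}$ and is the unique outgoing solution of \eqref{helm}.
\item[(ii)] For every such $\lambda$, the map $\F(\lambda)f=(k/\pi)^{1/2}u_\infty$ has dense range in $L^2(\Sigma)$. If $\F_-(\lambda)$ is its incoming analogue, there is a unique unitary operator $\mathsf S(\lambda)$ on $L^2(\Sigma)$ with $\F(\lambda)=\mathsf S(\lambda)\F_-(\lambda)$.
\item[(iii)] The phases $S_\lambda$ can be chosen so that $\F f(\lambda,\cdot)=\F(\lambda)f$ defines a unitary operator $\mathcal H_c\to L^2((0,\infty)\times\Sigma)$, which transforms $-H_A$ into multiplication by $\lambda$.
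\end{itemize}
\end{thm}

Put $\widehat f(k\omega)=\sqrt2\,k^{1-d/2}\F f(k^2,\omega)$. Then $f\mapsto\widehat f$ is unitary from $\mathcal H_c$ onto $L^2(\mathcal C)$, where $\mathcal C$ is the cone over $\Sigma$. The next result therefore says that modified wave operators, in the position space form introduced by Yafaev \cite{Y}, exist and are complete.

\begin{thm}\label{T3}
Assume {\bf(H0)}--{\bf(H2)}. There is a real function $\Theta(t,x)$ such that, for all $f\in\mathcal H_c$,
\[
\lim_{t\to+\infty}\Big\|e^{itH_A}f-(2t)^{-d/2}e^{i\Theta(t,x)}\widehat f\Big(\frac x{2t}\Big)\Big\|_{L^2(\R^d)}=0 .
\]
\end{thm}

In this generality $S_\lambda$ and $\Theta$ are the arguments of reference solutions. For electric potentials of Coulomb size we have a formula. It is Dollard's phase, smoothed at the angular scale $r^{-1/2}$.

\begin{thm}\label{T4}
Assume in addition that $V$ extends to $\{r>1\}$ with $|V|\le C/r$ and $\partial_r(rV)\ge-\gamma$. Let
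\[
\Psi(r\omega)=\int_1^r\big(e^{\Delta_\Sp/s}V(s\,\cdot)\big)(\omega)\,ds .
\]
Then, for some real function $\alpha$, the previous theorems hold with
\[
S_\lambda=kr+\frac{\Psi}{2k},\qquad \Theta=\frac{r^2}{4t}+\frac tr\Psi+\alpha\Big(\frac x{2t}\Big)\qquad(r>1).
\]
\end{thm}

Finally, the conclusion of Theorem \ref{T1} can fail when the integral \eqref{som} diverges very slowly.

\begin{thm}\label{T5}
Let $\lambda>0$. Let $\delta:[1,\infty)\to(0,\frac12]$ be nonincreasing, with $\delta(16r)\ge\delta(r)/2$ and $\int_1^\infty\delta^2\,dr/r=\infty$. There are smooth $A,V$ on $\R^d$ and $f\in C_c^\infty$ such that, for $u=R(\lambda+i0)f$ and large $r$,
\[
|B|\le C\delta r^{-3/2},\qquad |V|+r|\partial_rV|\le Cr^{-2},\qquad |\nabla_A(e^{-ikr}u)|\le C\delta r^{-1/2}|u|,
\]
while $r^{d-1}|u(r\,\cdot)|^2$ converges weakly to a measure that is not absolutely continuous.
\end{thm}

Let us compare these results with earlier work. Classical long range theory builds the phase from a solution of an eikonal or Hamilton--Jacobi equation, and so it differentiates the potential in all directions. See Isozaki \cite{Is}, H\"ormander \cite[Chapter XXX]{H} and Derezi\'nski and G\'erard \cite{DG}. Ito and Skibsted \cite{IS2} prove the analogues of Theorems \ref{T2} and \ref{T3} for a $C^2$ long range potential plus a short range one. In Example \ref{ex1}, such a decomposition with remainder $O(r^{-1-\alpha})$ forces $m$ to be H\"older continuous. Our class does not contain theirs, since they allow slower decay than $1/r$ and arbitrary short range terms. Magnetic fields $B=O(r^{-3/2-\alpha})$ were treated by Iwatsuka \cite{Iw} and by Loss and Thaller \cite{LT}. For unbounded obstacles with regular coefficients see Constantin \cite{C} and Ito and Skibsted \cite{IS1}.

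We reverse the usual order and determine the modulus before the phase. The modulus satisfies a continuity equation in which $V$ does not appear. We renormalize it in the manner of DiPerna and Lions \cite{DL}. The main observation is that its entropy production is bounded by the integrand in \eqref{som}. This gives strong convergence of $r^{d-1}|u|^2$, and polarization then yields a common phase.

Section \ref{s2} contains the entropy identity, and Section \ref{s3} the proof of Theorem \ref{T1}. In Section \ref{s4} we adapt the multiplier estimate of \cite{BVZ} to our assumptions. Theorem \ref{T2} is proved in Section \ref{s5}, Theorems \ref{T3} and \ref{T4} in Section \ref{s6}, and Theorem \ref{T5} in Section \ref{s7}.

\section{The key identity}\label{s2}

We work on half cylinders $(r_0,\infty)\times\mathcal M$, $r_0\ge1$, with the product measure. Put
\[
\Grad h=(\vartheta\,\partial_rh,\ r^{-1}\nabla_{\mathcal M}h),
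\]
and let $-\Div$ be its adjoint. For the Helmholtz equation, $\mathcal M=\Sp$ and $\vartheta=1$. In Section \ref{s6} the variable $r$ will be time, with $\mathcal M=\R^d$ and $\vartheta=0$. We write $\|h\|$ for the $L^2$ norm on the cylinder and $\|h(r)\|$ for the norm on a section. The first component of a vector $F$ is denoted by $F_0$.

Fix $R_1\ge1$ and a smooth radial $\chi$ that vanishes for $r\le R_1+1$ and equals $1$ for $r\ge R_1+2$. If $\Omega\subset\{r>R_1\}$ we may take $\chi=1$ instead. Let $u\in\Q_{loc}$ solve $(H_A+\lambda+i\eps)u=f$, where $\eps\ge0$, and set
\[
w=e^{-ikr}r^{\frac{d-1}2}\chi u,\qquad g=e^{-ikr}r^{\frac{d-1}2}\big(\chi f+[\nabla_A^2,\chi]u\big).
\]
With $D=\Grad+iA$ and $U=V-\frac{(d-1)(d-3)}{4r^2}$, the equation becomes
\begin{equation}\label{weq}
D\cdot Dw+2ikD_0w+Uw+i\eps w=g .
\end{equation}
If $u$ is outgoing, then $Dw$, $w/r$ and $rg$ are in $L^2$. We shall use the diamagnetic inequality $|\Grad|w||\le|Dw|$. Applied to differences of smooth approximations, it shows that $r\mapsto w(r)\in L^2(\Sp)$ is continuous. Define
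\[
\rho=|w|^2,\qquad J=\Im(\bar wDw),\qquad\sigma=\Im(g\bar w).
\]

\begin{pro}\label{key}
Let $\beta\in C^\infty[0,\infty)$ be real, with $\beta'(s)$ and $s\beta''(s)$ bounded. Then, in the sense of distributions on the whole cylinder,
\begin{equation}\label{ent}
k\,\partial_r\beta(\rho)+\Div\big(\beta'(\rho)J\big)=\beta''(\rho)\Grad\rho\cdot J+\beta'(\rho)(\sigma-\eps\rho).
\end{equation}
Moreover
\begin{equation}\label{prod}
|\Grad\rho\cdot J|\le\rho\,|Dw|^2 .
\end{equation}
\end{pro}

\begin{proof}
We have $\Grad\rho=2\Re(\bar wDw)$, which gives \eqref{prod}. For smooth $w$,
\[
D(\beta'(\rho)w)=\beta'(\rho)Dw+\beta''(\rho)w\Grad\rho=O(|Dw|).
\]
By approximation this formula holds for our $w$, and $\beta'(\rho)w$ is locally in the form domain. Test \eqref{weq} with $\phi\beta'(\rho)w$, where $\phi$ is real, smooth and compactly supported, and take imaginary parts. The terms containing $U$ and $|Dw|^2$ are real and drop out. What remains is \eqref{ent}.
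\end{proof}

Taking $\beta(\rho)=\rho$ and integrating, we get for almost every $R$
\begin{equation}\label{flux}
k\|w(R)\|^2+\int_\Sp J_0(R)+\eps\int_{r<R}\rho=\int_{r<R}\sigma .
\end{equation}
Let $I=\int|g||w|$ and $\m=\sup_r\|w(r)\|$. Since $|J|\le|w||Dw|$,
\begin{equation}\label{sup}
\|w(r)\|^2\le 2I/k+k^{-2}\|Dw(r)\|^2\quad\text{a.e.},\qquad \m^2\le C(I+\|Dw\|^2).
\end{equation}
The second bound follows from the first by the Sobolev inequality on unit intervals.

We write $X\equiv0$ if $X=\Div F+G$ with $F\in L^2$ and $G\in L^1$. The next lemma is a variant of the parabolic trace theorem with $L^1$ data; compare \cite{P}.

\begin{lem}\label{trace}
Let $O\subset\mathcal M$ be open and let $h\in C([r_0,\infty);L^2_{loc}(O))$ be a bounded function. Suppose that $\Grad h\in L^2$ and $\partial_rh\equiv0$ on $(r_0,\infty)\times O$. Then $h(r)$ converges in $L^2_{loc}(O)$ as $r\to\infty$.
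\end{lem}

\begin{proof}
Since $1/r\in L^2(dr)$, the hypotheses are preserved under multiplication by functions in $C_c^\infty(O)$. Passing to a chart, we may assume that $\mathcal M=\R^n$ and that $h,F,G$ are supported over a compact subset of $\R^n$. A subscript $\eta$ will denote mollification in $\R^n$ at scale $\eta$.

Let $\mu_R$ be the average over $[R,R+1]$ if $\vartheta=1$, and evaluation at $R$ if $\vartheta=0$. Let $\theta(r)$ be the compactly supported function with $\theta'=\mu_{r_0}-\mu_R$. Testing the equation for $e=h_\eta-h_{\eta'}$ with $\theta e$ gives
\[
\tfrac12\mu_R\|e(\cdot)\|^2\le\tfrac12\mu_{r_0}\|e(\cdot)\|^2+C\|F_\eta-F_{\eta'}\|_{L^2}+C\|G_\eta-G_{\eta'}\|_{L^1},
\]
with $C$ independent of $R,\eta,\eta'$. Hence $\sup_R\mu_R\|(h-h_\eta)(\cdot)\|^2\to0$ as $\eta\to0$. For fixed $\eta$ and $R'>R$, the equation also gives
\[
\|\mu_{R'}h_\eta-\mu_Rh_\eta\|\le C_\eta\big(\|F\|_{L^2(r>R)}+\|G\|_{L^1(r>R)}\big).
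\]
So $\mu_Rh$ converges in $L^2$. If $\vartheta=1$, we conclude by noting that $\|h(R)-\mu_Rh\|\le\|\partial_rh\|_{L^2(r>R)}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

Here $\eps=0$, and $\m<\infty$ by \eqref{sup}. Use Proposition \ref{key} with $\beta(\rho)=\rho/(1+\rho)$. Both $\beta'J$ and $\Grad\beta(\rho)$ are $O(|Dw|)$, and the right-hand side of \eqref{ent} is integrable. By Lemma \ref{trace}, $\beta(\rho(r))$ converges in $L^2(\Sp)$. By Fatou's lemma the limit is less than $1$ almost everywhere. Therefore $\rho(r)$ converges in measure to some $\G_u\in L^1(\Sp)$.

To exclude concentration, take $\beta=\beta_n$, where
\[
\beta_n(0)=0,\qquad\beta_n'(\rho)=\log\frac{1+\rho}{1+\rho/n}.
\]
Then $0\le\beta_n'\le\log n$ and $0\le\rho\beta_n''\le1$. Integrate \eqref{ent} over $r<R'$, and average over $R'\in[R,R+1]$. As $R\to\infty$, the boundary term containing $J_0$ tends to zero, and so does $\sup_{R'}\|\rho(R')-\rho(R)\|_{L^1}$. Indeed, both are $O(\m\|Dw\|_{L^2(r>R)})$ for fixed $n$. By \eqref{prod},
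\begin{equation}\label{entb}
k\limsup_{r\to\infty}\int_\Sp\beta_n(\rho(r))\le\mathcal K:=\|Dw\|^2+\int|g||w|\log(1+\rho).
\end{equation}
This constant is finite. In fact, the Gagliardo--Nirenberg inequality for $|w(r)|$ gives
\[
\int_\Sp\rho\log^2(1+\rho)\le C\int_\Sp|w|^{2+\frac1{d-1}}\le C_\m\big(1+r\|Dw(r)\|\big)^{1/2},
\]
so $r^{-1}w\log(1+\rho)\in L^2$, and we know that $rg\in L^2$.

By convexity $\beta_n(\rho)\ge\beta_n'(T)(\rho-T)_+$. Letting $n\to\infty$ in \eqref{entb} we obtain
\[
\limsup_{r\to\infty}\int_\Sp(\rho(r)-T)_+\le\frac{\mathcal K}{k\log(1+T)} .
\]
Together with convergence in measure, this proves that $\rho(r)\to\G_u$ in $L^1$. By monotone convergence,
\begin{equation}\label{LlogL}
k\int_\Sp\big((1+\G_u)\log(1+\G_u)-\G_u\big)\le\mathcal K .
\end{equation}
From \eqref{flux} we get $k\int\G_u=\int\sigma$. Testing \eqref{helm} with $(1-\chi^2)u$ shows that $\int\sigma=\Im\int f\bar u$.

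It remains to find the phase. The outgoing solutions at energy $\lambda$ form a vector space. By polarization, the limit
\[
\G(u,v)=\lim_{r\to\infty}r^{d-1}u(r\,\cdot)\overline{v(r\,\cdot)}
\]
exists in $L^1(\Sp)$ for any two of them. Let $\Sigma_\lambda$ be the essential union of all the sets $\{\G_u>0\}$. Choose outgoing solutions $u_n$ and disjoint measurable sets $E_n\subset\{\G_{u_n}>0\}$ whose union is $\Sigma_\lambda$. Define $S_\lambda(r\omega)=\arg u_n(r\omega)$ for $\omega\in E_n$, and $S_\lambda=0$ elsewhere.

On $E_n$, the expression in \eqref{far} converges in measure to $\G(u,u_n)\G_{u_n}^{-1/2}$. Off $\Sigma_\lambda$ it converges in measure to zero. Its modulus converges in $L^2$, so the expression itself converges in $L^2$. \qed

\section{Resolvent estimates}\label{s4}

In Sections \ref{s4}--\ref{s6} we assume (H0)--(H2), so that $D_0=\partial_r$. Put
\begin{gather*}
Z=\{(r,\omega):r>R_1,\ r\omega\in\Omega\},\qquad a=rA,\qquad m=rU,\qquad N=(\partial_rm)_-,\\
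K(w)=\|Dw\|^2,\qquad q(w)=K(w)-\int U|w|^2 .
\end{gather*}
Let $\Q_Z$ be the form closure of $C_c^\infty(Z)$ and let $L$ be the operator associated with $q$. After adding $C\langle r\rangle^{-2}$ to $\gamma$, the inequalities (H1) and (H2) hold on $Z$ with $U$, $N$, $|\partial_ra|^2$ and $K$ in the obvious places. The constants below do not depend on $R_1$. Since the coefficients are rough, we replace the multiplier $r\partial_r$ by the dilations $w_s(r,\omega)=w(r/s,\omega)$, $s\ge1$.

\begin{lem}\label{dil}
There is $c>0$ such that, for $w\in C_c^\infty(Z)$,
\begin{gather}
s\frac d{ds}q(w_s)\le-cK(w_s)+C\int\gamma|w_s|^2,\label{mono}\\
\int_1^\infty K(w_s)\frac{ds}s<\infty,\qquad\lim_{s\to\infty}K(w_s)=0,\label{Kzero}\\
c\Big(K(w)+\int|U||w|^2\Big)\le q(w)+C\int\frac{|w|^2}r .\label{coer}
\end{gather}
Moreover $m(sr,\omega)$ converges in $L^1_{loc}(Z)$, as $s\to\infty$, to a function $m_\infty(\omega)$.
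\end{lem}

\begin{proof}
A change of variables gives
\[
K(w_s)=\frac1s\int\Big(|\partial_rw|^2+\frac{|(\nabla_\Sp+ia(sr,\omega))w|^2}{r^2}\Big),\qquad
\int U|w_s|^2=\int\frac{m(sr,\omega)}r|w|^2 .
\]
Therefore
\[
s\frac d{ds}K(w_s)\le-K(w_s)+2K(w_s)^{1/2}\|w_s\partial_ra\|,\qquad
s\frac d{ds}\int U|w_s|^2\ge-\int N|w_s|^2 .
\]
Now (H2) gives \eqref{mono}, and also the same inequality with $K$ in place of $q$. Note that
\[
\int_1^\infty\!\!\int\gamma|w_s|^2\,\frac{ds}s\le C\int\frac{|w|^2}r .
\]
Hence $K(w_s)$ has a limit, and $\int_1^\infty K(w_s)\,ds/s\le CP(w)$, where $P(w)=K(w)+\int|w|^2/r$. This proves \eqref{Kzero}.

Let $M(r,\omega)=\int_r^\infty N(s,\omega)\,ds$. Using (H2) again,
\[
\int\frac Mr|w|^2=\int_1^\infty\!\!\int N|w_s|^2\,\frac{ds}s\le CP(w).
\]
The function $m-M$ is nondecreasing in $r$. Call its limit $m_\infty$. Apply (H1) to $w_s$ and let $s\to\infty$. By \eqref{Kzero} and monotone convergence, $\int m_\infty|w|^2/r\le C\int|w|^2/r$, so $m_\infty\le C$. Consequently
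\[
m-M\le m(s\,\cdot,\cdot)\le C+M\qquad(s\ge1).
\]
This gives the convergence in $L^1_{loc}$, and also $\int U_+|w|^2\le CP(w)$. The latter bound and (H1) imply \eqref{coer}.
\end{proof}

\begin{lem}\label{vir}
If $w\in D(L)$ and $r\partial_rw\in L^2$, then
\[
cK(w)\le2\Re\langle Lw,r\partial_rw\rangle+C\int\gamma|w|^2 .
\]
\end{lem}

\begin{proof}
By \eqref{mono} and \eqref{coer}, the dilations are locally uniformly bounded on $\Q_Z$. They are therefore strongly continuous, and the integrated form of \eqref{mono} extends to $\Q_Z$. Since $q$ is bounded below,
\[
2\Re\langle Lw,w_s-w\rangle=q(w_s)-q(w)-q(w_s-w)\le q(w_s)-q(w)+C\|w_s-w\|^2 .
\]
Divide by $s-1$ and let $s\downarrow1$. The quotient $(w_s-w)/(s-1)$ tends to $-r\partial_rw$ in $L^2$.
\end{proof}

\begin{pro}\label{res}
Let $\Lambda\subset(0,\infty)$ be compact and let $R_1$ be large, depending on $\Lambda$. Suppose that $\lambda\in\Lambda$, $0\le\eps\le1$, $rw\in\Q_Z$, $rg\in L^2$, and that \eqref{weq} holds in $Z$. Then
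\begin{equation}\label{apr}
K(w)+\m^2+\eps\int r|U||w|^2\le C\big(I+|\langle g,r\partial_rw\rangle|+\eps\|rg\|^2\big).
\end{equation}
In particular $K(w)+\m^2\le C\|rg\|^2$.
\end{pro}

\begin{proof}
We have $Lw=2ik\partial_rw+i\eps w-g$. Pairing this with $r\partial_rw$ and with $rw$ gives
\begin{align*}
\Re\langle Lw,r\partial_rw\rangle&=\eps\Re\langle iw,r\partial_rw\rangle-\Re\langle g,r\partial_rw\rangle,\\
q(r^{1/2}w)-\tfrac14\int|w|^2/r&=-2k\Re\langle iw,r\partial_rw\rangle-\Re\langle g,rw\rangle .
\end{align*}
Eliminate $\Re\langle iw,r\partial_rw\rangle$. Then use Lemma \ref{vir}, and \eqref{coer} for $r^{1/2}w$, to obtain
\[
K(w)+\eps\int r|U||w|^2\le C\Big(\eps\|w\|^2+\eps\|rg\|^2+|\langle g,r\partial_rw\rangle|+\int\gamma|w|^2\Big).
\]
By \eqref{flux} and \eqref{sup} we have $\eps\|w\|^2\le I$ and $\int\gamma|w|^2\le CI+k^{-2}\gamma(R_1)K(w)$. For large $R_1$ the last term is absorbed, and \eqref{sup} then gives \eqref{apr}. The final assertion follows from $I\le\m\|rg\|$ and $|\langle g,r\partial_rw\rangle|\le K(w)^{1/2}\|rg\|$.
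\end{proof}

\section{The forward problem}\label{s5}

\subsection{Limiting absorption principle}
Let $\mathcal B=\{r<R_1+4\}$. Bounded subsets of $\Q$ are precompact in $L^2$ of every ball. Indeed, they are bounded in $W^{1,1}_{loc}(\Omega)$, and by the diamagnetic inequality they are bounded in some $L^p$ with $p>2$.

Let $\lambda\in\Lambda$, $0<\eps\le1$, $f\in L^2_1$ and $u=R(\lambda+i\eps)f$. Commuting $\langle x\rangle$ with the resolvent shows that $\langle x\rangle u\in\Q$. Proposition \ref{res} and Caccioppoli's inequality give
\begin{equation}\label{lap}
\int|\nabla_A(e^{-ikr}u)|^2+\sup_{R\ge1}\frac1R\int_{r<R}|u|^2\le C\|f\|^2_{L^2_1}+C\|u\|^2_{L^2(\mathcal B)} .
\end{equation}

Suppose next that $u$ is outgoing and $f=0$. Then $\int\sigma=0$, and \eqref{flux} gives
\begin{equation}\label{rel}
k\|w(r)\|\le\|Dw(r)\|\qquad\text{for a.e. }r>R_1+2 .
\end{equation}
So $u\in L^2$, and $u$ is zero or an eigenfunction.

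Conversely, an eigenfunction $u$ is outgoing. Apply Proposition \ref{res} to $\theta(r/R)w$, where $\theta$ is a cutoff equal to $1$ on $[0,1]$. The corresponding source $g_R$ satisfies $\|r(g_R-g)\|\to0$ as $R\to\infty$, because $w,\partial_rw\in L^2$. Thus $K(w)\le C\|u\|_{L^2(\mathcal B)}^2$. By \eqref{rel}, $\|u\|_{L^2}\le C\|u\|_{L^2(\mathcal B)}$, uniformly for eigenvalues in $\Lambda$. Compactness shows that $\mathcal E\cap\Lambda$ is finite.

If $\Lambda\cap\mathcal E=\emptyset$, the last term in \eqref{lap} can be dropped. Otherwise there would be solutions with $\|u_n\|_{L^2(\mathcal B)}=1$, $f_n\to0$ and $\eps_n\to0$, and a subsequence would converge to a nonzero outgoing solution with $f=0$. By the same compactness and by uniqueness, $R(\lambda+i\eps)f\in L^2_{-1}$ extends continuously to $\Lambda\times[0,1]$, and its boundary value is outgoing. This proves Theorem \ref{T2}(i).

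\subsection{The range of the far field map}
Let $u$ be outgoing and $\phi\in C^\infty(\Sp)$. The gradient of $\phi(\omega)$ is tangential and $O(1/r)$, so $\chi\phi u$ is outgoing with a source in $L^2_1$, as in \cite{BVZ}. Its far field is $\phi u_\infty$. Hence the closure of the range of $\F(\lambda)$ is $L^2(\Sigma_\lambda)$. Clearly $\Sigma_\lambda\subset\Sigma$.

\begin{pro}\label{onto}
The set $\Sigma'=\Sigma\setminus\Sigma_\lambda$ has measure zero.
\end{pro}

\begin{proof}
We place a source far away and use the uniformity of the entropy bound. Fix $G\in C_c^\infty(1,2)$ and let $g=R^{-1}G(r/R)$ on $Z$, with $R$ large. For $0<\eps\le1/R$, let $w\in\Q_Z$ solve \eqref{weq}. Then $I\le C\m$ and $\eps\|rg\|^2\le C$. An integration by parts gives $|\langle g,r\partial_rw\rangle|\le C\m$. By \eqref{apr}, $K(w)+\m^2\le C$, uniformly in $R$ and $\eps$.

The function $e^{-r/R}w$ solves \eqref{weq} with $\eps+2k/R$ in place of $\eps$. Its source is $e^{-r/R}g+g_1$, where
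\[
g_1=e^{-r/R}\big(R^{-2}w-2R^{-1}\partial_rw\big),\qquad\|rg_1\|\le C .
\]
So \eqref{apr} also bounds $R^{-1}\int re^{-2r/R}|U||w|^2$. Letting $\eps\to0$ along a subsequence, we get a solution $w^R$ of \eqref{weq} with $\eps=0$ such that
\begin{equation}\label{wR}
K(w^R)+\sup_r\|w^R(r)\|^2+\int_{R/2<r<4R}|U||w^R|^2\le C .
\end{equation}

This solution corresponds to an outgoing solution in $\Omega\cap\{r>R_1\}$ and, after a cutoff, to one in $\Omega$. Its cross-section $\G^R$ therefore vanishes on $\Sigma'$. Since $|w|\log(1+\rho)\le\rho$, the constant $\mathcal K$ in \eqref{LlogL}, taken with $\chi=1$, is bounded uniformly in $R$. Hence the functions $\G^R$ are uniformly integrable. Along a sequence $R\to\infty$ they converge weakly in $L^1$ to a function $\G$ that vanishes on $\Sigma'$. We may also assume that $W^R(t,\omega)=w^R(Rt,\omega)$ converges weakly in $L^2((\frac12,4)\times\Sp)$ to some $W$.

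For $r<R$, \eqref{flux} gives $k\|w^R(r)\|\le\|Dw^R(r)\|$. Thus $W=0$ for $t<1$. Next let $0\le\phi\in C^\infty(\Sp)$, and let $0\le\zeta\in C_c^\infty(2,4)$ have integral $1$. Test \eqref{ent}, for $\beta(\rho)=\rho$, with $\phi(\omega)\int_0^{r/R}\zeta$. This gives
\[
\Big|\int_\Sp\phi\,\G^R-\iint\zeta\phi|W^R|^2\Big|\le C\int_{r>R}\frac{|J|}r\le CR^{-1/2}.
\]
By lower semicontinuity, $\int\zeta|W|^2dt\le\G$. So $W=0$ on $(2,4)\times\Sigma'$.

Finally, test \eqref{weq} with $\Phi(r/R,\omega)$, where $\Phi\in C_c^\infty((\frac12,4)\times\Sigma)$. These test functions are dilates of a single element of $C_c^\infty(Z)$. The kinetic term therefore tends to zero, by \eqref{Kzero} and \eqref{wR}.

On the support of $\Phi$, the functions $m_R=m(Rt,\omega)$ converge to $m_\infty$ in $L^1$, and $|m_R|^{1/2}W^R$ is bounded in $L^2$. The weak limit of the latter is $|m_\infty|^{1/2}W$. It follows that $m_RW^R\to m_\infty W$ as distributions. We conclude that
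\[
2ik\,\partial_tW+t^{-1}m_\infty(\omega)W=G(t)\qquad\text{on }(\tfrac12,4)\times\Sigma .
\]
For almost every $\omega\in\Sigma'$, the solution of this ordinary differential equation vanishes on both sides of $[1,2]$. Hence $\int G(t)\,t^{-im_\infty(\omega)/2k}dt=0$. No $\omega$ satisfies this for all $G$ in a countable dense family, so $\Sigma'$ is null.
\end{proof}

Complex conjugation, which changes $A$ into $-A$, gives the same results for incoming solutions. Since $R(\lambda-i\eps)=R(\lambda+i\eps)^*$,
\begin{equation}\label{opt}
\|\F(\lambda)f\|^2=\frac1\pi\Im\int f\,\overline{R(\lambda+i0)f}=\|\F_-(\lambda)f\|^2 .
\end{equation}
Both maps have dense range, and Theorem \ref{T2}(ii) follows.

\subsection{Spectral representation}
Let $(f_n)$ be dense in $L^2_1$. In the definition of $S_\lambda$ take $u_n=R(\lambda+i0)f_n$, and let $E_n$ be the set where $n$ is the first index with $\G_{u_n}>0$. The functions $\G(u,u_n)$ are limits of averages over $R<r<R+1$, and these averages are continuous in $\lambda$. So $\F f$ is measurable.

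Let $E$ be the spectral measure of $-H_A$. By Stone's formula, \eqref{opt} and polarization,
\[
\langle E(\Delta)f,f'\rangle=\int_\Delta\langle\F(\lambda)f,\F(\lambda)f'\rangle\,d\lambda
\]
for Borel sets $\Delta\subset(0,\infty)\setminus\mathcal E$. Hence $\F$ extends to a partial isometry with initial space $\mathcal H_c$. Expanding $\|\F E(\Delta)f-1_\Delta\F f\|^2$ shows that $\F E(\Delta)=1_\Delta\F$. If $h$ is orthogonal to the range of $\F$, it follows that $h(\lambda)\perp\F(\lambda)f_n$ for all $n$ and almost all $\lambda$. By (ii), $h=0$. This completes the proof of Theorem \ref{T2}. \qed

\section{The evolution problem}\label{s6}

\subsection{Proof of Theorem \ref{T3}}
Let $f=\eta(-H_A)f_0$, where $\eta\in C_c^\infty((0,\infty)\setminus\mathcal E)$ and $f_0\in L^2$ has bounded support. Such $f$ are dense in $\mathcal H_c$. Put $u(t)=e^{itH_A}f$. Commuting powers of $\langle x\rangle$ with the resolvent in the Helffer--Sj\"ostrand formula shows that $\langle x\rangle^nu(t)$ is smooth in $t$ with values in $D(H_A)$, for every $n$.

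\smallskip
\emph{Step 1: a radiation condition.} We claim that
\begin{equation}\label{trad}
\int_1^\infty\|\nabla_A(e^{-ir^2/4t}u)\|_{L^2}^2\,dt<\infty .
\end{equation}
This is a localized form of the pseudoconformal law \cite{GV}. We have
\[
\int_0^\infty e^{it(\lambda+i\eps)}u(t)\,dt=iR(\lambda+i\eps)f .
\]
Use Plancherel's theorem, with \eqref{lap} for $\lambda$ near the support of $\eta$ and with the spectral theorem elsewhere. We get $\int_0^\infty\!\int_{r<R}|u|^2\le CR$ for $R\ge1$, and the same bound for $H_Au$. Consequently
\begin{equation}\label{sm}
\ell(t):=\int\gamma\,(|u|^2+|H_Au|^2)\in L^1(0,\infty),\qquad\int_1^T\!\!\int\frac{|u|^2}{\langle x\rangle}\le C\log T\quad(T\ge2).
\end{equation}

The function $y=r^{\frac{d-1}2}\chi u$ solves $i\partial_ty-Ly=g$, where $g$ is supported in $\mathcal B$ and $\|g\|^2\le C\ell$. Put
\[
w=e^{-ir^2/4t}y,\qquad Tw=\partial_tw+\frac rt\partial_rw+\frac w{2t}.
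\]
Then $Lw=iTw-e^{-ir^2/4t}g$, and
\[
\frac d{dt}\big(tq(w)\big)=2t\Re\langle Lw,Tw\rangle-2\Re\langle Lw,r\partial_rw\rangle .
\]
The first term on the right is $-2t\Re\langle g,\partial_ty\rangle+O(\ell)=t\frac d{dt}q(y)+O(\ell)$. By conservation of energy, $e(t)=\langle-H_Af,f\rangle-q(y)$ is $O(\ell)$. Lemma \ref{vir} now gives
\[
\frac d{dt}\big(tq(w)+te\big)\le-cK(w)+C\ell .
\]
By \eqref{coer} and \eqref{sm}, $tq(w)+te$ is bounded below along some sequence $t\to\infty$. Thus $\int_1^\infty K(w)\,dt<\infty$. The integrand in \eqref{trad} is $O(K(w)+\ell)$, and the claim follows.

\smallskip
\emph{Step 2: convergence of the density.} Let
\[
v(t,\xi)=(2t)^{d/2}e^{-it|\xi|^2}u(t,2t\xi),\qquad D=t^{-1}\nabla_\xi+2iA(2t\xi).
\]
Then
\begin{equation}\label{veq}
D\cdot Dv+4i\partial_tv+4(V-2\xi\cdot A)v=0,
\end{equation}
where the potentials are evaluated at $2t\xi$. By \eqref{trad}, $Dv\in L^2((1,\infty)\times\R^d)$.

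The proof of Proposition \ref{key} applies to $v$, with $\vartheta=0$, $k=2$ and $\sigma=\eps=0$. Since $|v(1)|\in H^1$, the initial entropy is finite. The choice $\beta=\beta_n$ shows that $|v(t)|^2$ is locally uniformly integrable. The choice $\beta=\rho/(1+\rho)$ and Lemma \ref{trace} show that it converges locally in measure. So $|v(t)|^2$ converges in $L^1_{loc}$ to some $\rho_\infty$.

\smallskip
\emph{Step 3: identification of the limit.} Let $p>0$, $\phi\in C^\infty(\Sp)$ and $\psi=e^{-p\eps r}\phi(\omega)$. By Plancherel's theorem,
\begin{equation}\label{abel}
2\eps\int_0^\infty e^{-2\eps t}\int\psi|u(t)|^2dx\,dt=\frac\eps\pi\int_\R\int\psi|R(\lambda+i\eps)f|^2dx\,d\lambda .
\end{equation}
Substitute $t=\tau/\eps$ and $x=2t\xi$. By Step 2, the left-hand side tends to $\int\phi\rho_\infty(1+p|\xi|)^{-1}d\xi$ as $\eps\to0$.

For the right-hand side, apply Section \ref{s2} to $R(\lambda+i\eps)f$, with $\lambda$ near the support of $\eta$. Testing \eqref{ent}, for $\beta(\rho)=\rho$, with $\psi$ gives
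\[
(1+pk)\,\eps\int\psi\rho=\int\psi\sigma+\int J\cdot\Grad\psi .
\]
As $\eps\to0$, $w/r$ converges strongly in $L^2$, while $Dw$ and $rg$ converge weakly. The term containing $\partial_r\psi$ is $O(\eps^{1/2})$. The limit is therefore $\int\phi\sigma+\int J\cdot\Grad\phi$, computed at $\eps=0$. By the continuity equation this equals $k\int_\Sp\phi\,\G_{R(\lambda+i0)f}$.

The quantity $\eps\|R(\lambda+i\eps)f\|^2$ is bounded near the support of $\eta$, and is $O(\eps\langle\lambda\rangle^{-2})$ elsewhere. So we can pass to the limit in \eqref{abel}:
\[
\int\frac{\phi(\xi/|\xi|)}{1+p|\xi|}\,\rho_\infty\,d\xi=\int\frac{\phi(\xi/|\xi|)}{1+p|\xi|}\,|\widehat f|^2d\xi .
\]
By uniqueness for the Stieltjes transform, $\rho_\infty=|\widehat f|^2$. In particular no mass is lost, and $|v(t)|^2\to|\widehat f|^2$ in $L^1(\R^d)$. By density this holds for all $f\in\mathcal H_c$.

By Theorem \ref{T2} there is $f_*\in\mathcal H_c$ with $\widehat{f_*}>0$ almost everywhere on $\mathcal C$. Let $v_*$ be the corresponding rescaled solution. Polarization gives $v\overline{v_*}\to\widehat f\,\widehat{f_*}$ in $L^1$. As in Section \ref{s3}, the theorem follows with $\Theta=\arg(e^{itH_A}f_*)$. \qed

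\subsection{Proof of Theorem \ref{T4}}
We first show that, on $(1,\infty)\times\Sp$,
\begin{equation}\label{Y}
\Grad\Psi\in L^2,\qquad V-\partial_r\Psi=r^{-1}\operatorname{div}_\Sp Y\quad\text{with }Y\in L^2 .
\end{equation}
The function $rV$ is bounded and $\partial_r(rV)$ is a finite measure. For $0<s\le1$ let $n_s=e^{s\Delta_\Sp/r}(rV)$. Then
\[
\tfrac12\partial_r\|n_s(r)\|^2=sr^{-2}\|\nabla_\Sp n_s(r)\|^2+\big\langle\partial_r(rV),e^{s\Delta_\Sp/r}n_s\big\rangle .
\]
Integrating this identity, first for a mollification of $rV$ in $r$, we get $\|r^{-1}\nabla_\Sp n_s\|\le Cs^{-1/2}$. So we may take $Y=-\int_0^1r^{-1}\nabla_\Sp n_s\,ds$. Since $\partial_r\Psi=n_1/r$, Hardy's inequality in $r$ gives $\Grad\Psi\in L^2$.

Let $u$ be outgoing and let $w$ be as in Section \ref{s2}. Put $\Phi=\Psi/2k$, $z=e^{-i\Phi}w$ and $\widetilde D=D+i\Grad\Phi$. Then
\begin{equation}\label{zeq}
\widetilde D\cdot\widetilde Dz+2ik\,\partial_rz+\big(\Div Y+O(r^{-2})\big)z=e^{-i\Phi}g .
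\end{equation}
Fix an open set $O\Subset\Sigma$ and work on $(r_0,\infty)\times O$, with $r_0$ large. Applying \eqref{Kzero} to a real cutoff function shows that $A\in L^2$ there. Hence $b=|Dw|+|A|+|\Grad\Phi|$ is in $L^2$, and
\[
|\widetilde Dz|\le b,\qquad|\Grad z|\le(1+|z|)b .
\]

Let $p:\mathbb C\to\mathbb C$ be smooth, with $|p|+(1+|z|)|\nabla p|\le C/(1+|z|)$. Then $p(z)$ and $zp(z)$ are bounded, and their gradients are $O(b)$. Therefore
\begin{align*}
p(z)\widetilde D\cdot\widetilde Dz&=\Div\big(p(z)\widetilde Dz\big)+O(b^2),\\
zp(z)\Div Y&=\Div\big(zp(z)Y\big)+O(b|Y|).
\end{align*}
Since $g\in L^1$, multiplying \eqref{zeq} by $p(z)$ gives $p(z)\partial_rz\equiv0$. By conjugation, $p(z)\partial_r\bar z\equiv0$ as well.

The $z$ and $\bar z$ derivatives of $h=z(1+|z|^2)^{-1/2}$ are admissible functions $p$. So $\partial_rh\equiv0$ and $\Grad h\in L^2$, and $h(r)$ converges by Lemma \ref{trace}. By Theorem \ref{T1}, $|z(r)|$ converges in $L^2(\Sp)$. Hence so does $z(r)$, and $kr+\Psi/2k$ is an admissible phase. It is measurable in $\lambda$, which is all that the proof of Theorem \ref{T2}(iii) requires.

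For the evolution, take $\Phi(t,\xi)=\Psi(2t\xi)/(2|\xi|)$ and $z=e^{-i\Phi}v$, and let $O\Subset\mathcal C$. For large $t$ we have $\xi\cdot A=0$ on $O$. The substitution $r=2t|\xi|$, together with \eqref{Y} and $\Psi=O(\log r)$, shows that $A$ and $t^{-1}\nabla_\xi\Phi$ are in $L^2$. It also shows that $V-\partial_t\Phi$ is $\Div$ of an $L^2$ field. So the same argument applies to \eqref{veq}, and $z(t)$ has a limit $z_f$ in $L^2$. Since $z_f\overline{z_{f_*}}=\widehat f\,\widehat{f_*}$, we have $z_f=e^{i\alpha}\widehat f$ with $\alpha=\arg z_{f_*}$. \qed

\section{A singular cross-section}\label{s7}

We prove Theorem \ref{T5} by prescribing a divergence free current and then solving for the potentials.

Let $\theta$ be the polar angle in the $(x_1,x_2)$ plane. Let $y:\Sp\to[0,1]$ be smooth, independent of $\theta$, not identically zero, and zero near $\{\omega_1=\omega_2=0\}$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,2]$ and $\zeta=1$ on $[8,\infty)$. Put $\delta_j=\delta(16^j)$ and
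\[
\rho=\prod_{j\ge1}\big(1+\delta_j\,\zeta(16^{-j}r)\,y\cos4^j\theta\big).
\]
As $r\to\infty$, $\rho$ converges weakly on each $\theta$-circle to a Riesz product of mean one. We have $\sum\delta_j^2=\infty$. By Zygmund's theorem \cite[Chapter V, \S7]{Z}, the Riesz product is singular on every circle where $y>0$. So the weak limit of $\rho$ on $\Sp$ is not absolutely continuous.

Write $F=\mathcal O(\mu(r))$ if $F$ remains $O(\mu(r))$ after applying any product of the operators $r\partial_r$ and $r^{-1/2}X$, with $X$ a smooth vector field on $\Sp$. Let $16^j\le r\le16^{j+1}$. Since $\delta_i\le2^{j-i}\delta_j$ for $i\le j$, summing geometric series gives
\begin{equation}\label{logr}
\nabla_\Sp\log\rho=\mathcal O(\delta r^{1/2}),\qquad\partial_r\log\rho=\mathcal O(\delta/r).
\end{equation}
Note also that $\delta\ge cr^{-1/4}$.

Let $P(r,\theta,y)$ be the solution of $\partial_\theta P=-\partial_r\rho$ with mean zero in $\theta$. Let $\rho_{j-1}$ be the product of the first $j-1$ factors of $\rho$. Then
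\[
\partial_r\rho=16^{-j}\delta_j\,\zeta'(16^{-j}r)\,y\,\rho_{j-1}\cos4^j\theta ,
\]
and all frequencies $n$ of this function satisfy $\frac23\le4^{-j}|n|\le\frac43$. Hence, for a fixed Schwartz function $\varphi$,
\[
P=4^{-j}\int_\R\varphi(\tau)\,\partial_r\rho(r,\theta-4^{-j}\tau,y)\,d\tau .
\]
Consider $\log\rho_{j-1}(\theta-4^{-j}\tau)-\log\rho_{j-1}(\theta)$. This function, and each of its derivatives by $4^{-j}\partial_\theta$ and $\partial_y$, is bounded by
\[
C\sum_{i<j}\min(1,4^{i-j}|\tau|)\le C\log(2+|\tau|).
\]
Its exponential therefore grows at most polynomially in $\tau$, and we obtain
\begin{equation}\label{Prho}
P/\rho=\mathcal O(\delta r^{-3/2}),\qquad\partial_y(P/\rho)=O(\delta r^{-3/2}).
\end{equation}

Now set
\[
u_0=r^{-\frac{d-1}2}\rho^{1/2},\qquad b=\frac P\rho\,(-x_2,x_1,0,\dots,0).
\]
By \eqref{logr} and \eqref{Prho}, both $\Delta u_0/u_0$ and $|b|^2$ are $\mathcal O(\delta/r)$. For large $r$ define
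\[
\kappa=\Big(\frac{\lambda+\Delta u_0/u_0}{1+|b|^2}\Big)^{1/2}=k+\mathcal O(\delta/r),\qquad u=\kappa^{-1/2}u_0,\qquad A=\kappa(\omega+b).
\]
Then $\operatorname{div}(u^2A)=r^{1-d}(\partial_r\rho+\partial_\theta P)=0$, so $\nabla_A^2u=\Delta u-|A|^2u$. Put $l=-\frac12\log\kappa$. The equation $(H_A+\lambda)u=0$ holds with
\[
V=\frac{\Delta u_0}{u_0}-\frac{\Delta u}u=-\Delta l-|\nabla l|^2-2\nabla l\cdot\nabla\log u_0=\mathcal O(r^{-2}).
\]

We have $A=k(\omega+b)+\mathcal O(\delta/r)$. The field $\omega$ is a gradient, and the curl of $b$ contains no $\theta$ derivative of $P/\rho$. So \eqref{Prho} gives $|B|\le C\delta r^{-3/2}$. The bound for $\nabla_A(e^{-ikr}u)$ follows from \eqref{logr} and $|A-k\omega|\le C\delta r^{-1/2}$.

Extend $A$ and $V$ smoothly to $\R^d$, and multiply $u$ by a radial cutoff that vanishes on a large ball. The result solves \eqref{helm} with $f\in C_c^\infty$. For small $s>0$ it satisfies
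\[
u\in L^2_{-1/2-s},\qquad\nabla_A(e^{-ikr}u)\in L^2_{-1/2+s}.
\]
For smooth potentials with $|B|+|V|=O(r^{-3/2})$, Ikebe and Saito \cite{IkS} proved that $R(\lambda+i0)f$ exists and is the only solution with these two properties. Finally, $r^{d-1}u^2=\rho/\kappa$ and $\kappa\to k$ uniformly, so the cross-section is not absolutely continuous. \qed

\begin{thebibliography}{BVZ}
\bibitem[BVZ]{BVZ} J. A. Barcel\'o, L. Vega and M. Zubeldia, \emph{The forward problem for the electromagnetic Helmholtz equation with critical singularities}, Adv. Math. 240 (2013); arXiv:1211.1030.
\bibitem[C]{C} P. Constantin, \emph{Scattering for Schr\"odinger operators in a class of domains with noncompact boundaries}, J. Funct. Anal. 44 (1981).
\bibitem[DG]{DG} J. Derezi\'nski and C. G\'erard, \emph{Scattering theory of classical and quantum $N$-particle systems}, Springer, 1997.
\bibitem[DL]{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).
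\bibitem[GV]{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations II}, J. Funct. Anal. 32 (1979).
\bibitem[H]{H} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.
\bibitem[IkS]{IkS} T. Ikebe and Y. Saito, \emph{Limiting absorption method and absolute continuity for the Schr\"odinger operator}, J. Math. Kyoto Univ. 12 (1972).
\bibitem[Is]{Is} H. Isozaki, \emph{Eikonal equations and spectral representations for long-range Schr\"odinger Hamiltonians}, J. Math. Kyoto Univ. 20 (1980).
\bibitem[IS1]{IS1} K. Ito and E. Skibsted, \emph{Stationary scattering theory on manifolds, II}, arXiv:1602.07487.
\bibitem[IS2]{IS2} K. Ito and E. Skibsted, \emph{Scattering theory for $C^2$ long-range potentials}, arXiv:2408.02979.
\bibitem[Iw]{Iw} A. Iwatsuka, \emph{Spectral representation for Schr\"odinger operators with magnetic vector potentials}, J. Math. Kyoto Univ. 22 (1982).
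\bibitem[LT]{LT} M. Loss and B. Thaller, \emph{Scattering of particles by long-range magnetic fields}, Ann. Physics 176 (1987).
\bibitem[P]{P} A. Porretta, \emph{Existence results for nonlinear parabolic equations via strong convergence of truncations}, Ann. Mat. Pura Appl. 177 (1999).
\bibitem[Y]{Y} D. R. Yafaev, \emph{Wave operators for the Schr\"odinger equation}, Theoret. and Math. Phys. 45 (1980).
\bibitem[Z]{Z} A. Zygmund, \emph{Trigonometric series}, vol. I, Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
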